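\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\OOO}{\mathcal O}
\newcommand{\UUU}{\mathcal U}
\newcommand{\NNN}{\mathcal N}
\newcommand{\uu}{\mathfrak u}
\newcommand{\pp}{\mathfrak p}
\newcommand{\name}[1]{\textsc{#1}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Perpetuants and their syzygies in any number of variables}
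\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of \name{Stroh}, the perpetuants of degree $n>2$ of a binary form begin in weight $2^{n-1}-1$. We extend this to forms in any number of variables and to syzygies of every order. For the translation invariants of a form in $N+1$ variables, the irreducible $i$-th syzygies of degree $n$ begin in weight $n^{1-1/N}2^{n/((i+1)N)}$, up to a bounded factor. For binary forms we give explicit bounds which differ by a factor less than $2$. The method applies to all graded unipotent groups. It gives logarithmic degree bounds for the covariants of any semisimple group in the stable range.
\end{abstract}

\maketitle

\section*{Introduction}

Write a form in $N+1$ variables, of unlimited order, with coefficients $a_\alpha$, $\alpha\in\mathbb N^N$. Give $a_\alpha$ the degree $1$ and the \emph{weight} $|\alpha|$. The invariants of the group of translations $U=\CC^N$ form the subalgebra $S$ of $R=\CC[a_\alpha]$ killed by the derivations
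$$
\sum_{\alpha_j>0}a_{\alpha-e_j}\frac{\partial}{\partial a_\alpha},\qquad j=1,\dots,N .
$$
For $N=1$ the indecomposable elements of $S$ are the \emph{perpetuants} of \name{Sylvester} \cite{Sy}, and we keep this name in general. The central result about them was conjectured by \name{MacMahon} and proved by \name{Stroh} \cite{St}. For $N=1$ and $n>2$, the perpetuants of degree $n$ are counted, according to weight, by
\begin{equation}\label{stroh}
\frac{x^{2^{n-1}-1}}{(1-x^2)(1-x^3)\cdots(1-x^n)} .
\end{equation}
\name{Kraft} and \name{Procesi} \cite{KP} gave a modern proof and an explicit basis.

The surprising part of \eqref{stroh} is the numerator. It says that an invariant of weight $g$ is a polynomial in invariants of degree at most about $\log_2g$. The classical authors went on in two directions: to the \emph{syzygies} among perpetuants (\name{Young} and \name{Wood} \cite{YW,Wo}), and to forms in more variables (\name{Young} \cite{Yo}, \name{Gilham} \cite{Gi}). We find what becomes of \name{Stroh}'s numerator in both directions. Note that for $N>1$ we impose invariance under translations only, and not also under $\mathrm{SL}_N$.

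Let $w_i(n)$ be the least weight of an irreducible $i$-th syzygy of $S$ of degree $n$ (Definition~\ref{syz}). The case $i=0$ is that of the perpetuants, and $i=1$ is that of the minimal relations among them.

\begin{mainthm}\label{A}
For all $N\ge1$ and $i\ge0$ there are $c,C>0$ such that, for all large $n$,
$$
c\,n^{1-\frac1N}\,2^{\frac{n}{(i+1)N}}\ \le\ w_i(n)\ \le\ C\,n^{1-\frac1N}\,2^{\frac{n}{(i+1)N}} .
$$
\end{mainthm}

For binary forms we can be more precise. Write $n=n_0+\dots+n_i$ with parts as equal as possible, and set $W_i(n)=\sum_j(2^{n_j-1}-1)$.

\begin{mainthm}\label{B}
Let $N=1$ and $i\ge0$. For all large $n$,
$$
W_i(n-i)\ \le\ w_i(n)\ \le\ W_i(n)+i(i-1).
$$
\end{mainthm}

For $i=0$ both sides are equal to \name{Stroh}'s $2^{n-1}-1$.

The algebra $S$ makes sense for every graded unipotent group $U$. For the maximal unipotent subgroup of a semisimple group, it is the limit of the algebras of covariants as the highest weight moves away from all the walls.

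\begin{mainthm}\label{C}
Let $U$ be any graded unipotent group of dimension $N$. Then the lower bound of Theorem~\ref{A} holds, and $w_i(n)\le C\,n\,2^{n/((i+1)N)}$ for all large $n$.
\end{mainthm}

In particular, the $i$-th syzygies of weight $g\ge1$ have degree at most $(i+1)N\log_2g+O(1)$, and the coefficient $(i+1)N$ is best possible. To our knowledge these results are new, except for $N=1$, $i=0$.

Three things are not achieved. We do not obtain a generating function like \eqref{stroh}. For non-commutative $U$ a factor $n^{1/N}$ remains between our bounds. For a form of finite order, the results concern only weights not exceeding the order.

Our starting point is the duality of \name{Stroh}, in the form given to it in \cite{KP}. Its multilinear version corresponds to the perpetuant types of \name{Grace} \cite{Gr}. For $N=1$ it leads to a union of hyperplanes, whose equation is evident. For $N>1$ it leads to a union of subspaces of codimension $N$, and we have to find the least degree of a hypersurface containing them. For this we use \name{Lelong}'s estimate for the area of a hypersurface, in the tradition of \name{Bombieri} \cite{Bo}, together with a second moment computation of the kind used for random partitions of numbers \cite{KKLO}. The induction on Koszul cycles in Proposition~\ref{van} is a version, with weights, of an argument of \name{Bruns}, \name{Conca} and \name{R\"omer} \cite{BCR}. Koszul homology was applied to syzygies of invariants of finite groups by \name{Derksen} \cite{De} and by \name{Chardin} and \name{Symonds} \cite{CS}.

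\subsection*{Organization of the paper}
Section 1 fixes the notation and sets up the duality. In Section 2 we solve the resulting problem on hypersurfaces. Section 3 treats the syzygies and contains the proofs of the three theorems. Section 4 explains what they say about forms of finite order and about covariants.

\section{Perpetuants and duality}

\subsection{The algebra of $U$-invariants}
A \emph{graded unipotent group} is a unipotent group $U$ over $\CC$ whose Lie algebra $\uu$ is graded by the positive integers. Let $\omega_1,\dots,\omega_N$ be the degrees of a homogeneous basis of $\uu$. The coordinate ring $\OOO(U)$ inherits a grading, called the \emph{weight}, with generating function
$$
\chi(t)=\prod_{j=1}^N\frac1{1-t^{\omega_j}} .
$$
The group $U$ acts on $\OOO(U)$ by right translations. We regard $\OOO(U)$ as a vector space and set
$$
R=\Sym(\OOO(U)),\qquad S=R^U .
$$
These algebras are bigraded by degree and weight, with finite dimensional pieces $R_{n,g}$ and $S_{n,g}$. A single index denotes the degree, so that $R_1=\OOO(U)$. For $U=\CC^N$, with all $\omega_j=1$, the basis $a_\alpha=x^\alpha/\alpha!$ gives the algebras of the Introduction. We call this \emph{the case of forms}.

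\subsection{Syzygies}
Let $S_+$ be the ideal of elements of positive degree, and fix a bigraded complement $E$ of $S_+^2$ in $S_+$. This is a \emph{space of perpetuants} in the sense of \cite{KP}. Then $S$ is a quotient of the polynomial ring $P=\Sym(E)$.

\begin{definition}\label{syz}
Set $\Syz_0=E$ and $\Syz_i=\Tor_i^P(S,\CC)$ for $i\ge1$. We denote by $w_i(n)$ the least weight occurring in the part of degree $n$ of $\Syz_i$.
\end{definition}

For a bigraded subspace $D\subset S_+$ and an $S$-module $M$, let $K(D;M)=\bigwedge D\otimes M$ be the Koszul complex and $H_i(D;M)$ its homology. The differential is $\partial=\sum_f f\,\iota_f$, where $f$ runs through a bihomogeneous basis of $D$ and $\iota_f$ is the contraction with the dual basis vector. Thus $\Syz_i=H_i(E;S)$ for $i\ge1$.

\subsection{Duality}
Consider $d$ vector variables $\lambda_1,\dots,\lambda_d\in\CC^N$. For a nonempty subset $T\subset\{1,\dots,d\}$ define the subspace
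$$
Z_T=\Big\{\sum_{j\in T}\lambda_j=0\Big\}\subset(\CC^N)^d .
$$

\begin{lemma}\label{dual}
Let $\mathcal T$ be a family of nonempty subsets of $\{1,\dots,d\}$. Suppose that no nonzero polynomial of degree $\le g$ vanishes on all $Z_T$, $T\in\mathcal T$. Then $R_{d,g}\subset\sum_{T\in\mathcal T}S_{|T|}R$.
\end{lemma}

\begin{proof}
Let $\UUU$ be the enveloping algebra of $\uu^d$. The pairing $\langle y,F\rangle=(yF)(1)$ identifies $\UUU$ with the graded dual of $R_1^{\otimes d}=\OOO(U^d)$. Let $\uu_T\subset\uu^d$ be the diagonal copy of $\uu$ in the factors indexed by $T$. The tensors killed by $\uu_T$ have as orthogonal the left ideal $\UUU\uu_T$, and their image in $R_d$ lies in $S_{|T|}R$.

So if the claim fails, there is a nonzero $y$ of weight $g$ lying in all $\UUU\uu_T$, $T\in\mathcal T$. Its symbol for the Poincar\'e--Birkhoff--Witt filtration is a nonzero polynomial on $(\uu^*)^d=(\CC^N)^d$. It has degree $\le g$, since all $\omega_j\ge1$. Order a basis of $\uu^d$ so that a basis of $\uu_T$ comes last. Then $\UUU\uu_T$ is spanned by the ordered monomials which involve $\uu_T$. Hence the symbol vanishes on $Z_T$ for each $T\in\mathcal T$, a contradiction.
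\end{proof}

\begin{definition}
Let $\phi(d+1)$ be the least degree of a nonzero polynomial on $(\CC^N)^d$ which vanishes on all the $2^d-1$ subspaces $Z_T$. In particular $\phi(1)=0$.
\end{definition}

The function $\phi$ is non-decreasing, as one sees by giving $\lambda_d$ a general value. For $N=1$ the $Z_T$ are distinct hyperplanes, so $\phi(n)=2^{n-1}-1$.

\subsection{Polarization}\label{pol}
There is no Reynolds operator for $U$, and we use the following substitute. Let $M=(R\otimes R_1)^U$. Its elements are the equivariant maps $U\to R$. So evaluation at $1\in U$ is an isomorphism of $S$-modules $M\simeq R$, which preserves the weight and lowers the degree by one.

We have a derivation and an $S$-linear map
$$
\delta\colon S\to M,\quad \delta s=\sum_a\frac{\partial s}{\partial a}\otimes a,
\qquad\qquad \mu\colon M\to S,
$$
where $a$ runs through a homogeneous basis of $R_1$ and $\mu$ is the multiplication. \name{Euler}'s formula reads $\mu\delta s=(\deg s)s$.

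\begin{corollary}\label{gen}
All weights occurring in $(R/ER)_{n-1}$ or in $E_n$ are $\ge\phi(n)$.
\end{corollary}

\begin{proof}
Since $ER=S_+R$, the first claim follows from Lemma~\ref{dual}. If $s\in S_{n,g}$ with $g<\phi(n)$, it gives $\delta s\in S_+M$. Hence $ns=\mu\delta s\in S_+^2$.
\end{proof}

\section{Hypersurfaces through the vanishing subsums}

In this section $c,C,c_0,\dots$ are positive constants depending only on $N$.

\begin{theorem}\label{phi}
For $d\ge1$ we have
$$
c\,d^{1-1/N}2^{d/N}\le\phi(d+1)\le C\,d^{1-1/N}2^{d/N}.
$$
\end{theorem}

A plain count of conditions gives only the upper bound $Cd\,2^{d/N}$.

\subsection{The upper bound}
Let $\OOO$ be the ring of polynomials on $(\CC^N)^d$. For a graded space $J$ we denote by $J(t)$ its generating function, evaluated at a real number $0<t<1$.

Let $J\subset\OOO$ be a homogeneous ideal, and let $\pp$ be generated by $N$ independent linear forms. Choose homogeneous elements of $J$ giving a basis of $\bar J=J/(J\cap\pp)$. Their products with the monomials in the $N$ linear forms are linearly independent, since their $\pp$-adic initial forms are. Hence $J(t)\ge \bar J(t)(1-t)^{-N}$, that is,
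$$
(J\cap\pp)(t)\ge\big(1-(1-t)^N\big)\,J(t).
$$
We apply this successively to the ideals of all the $Z_T$, with $(1-t)^N=d/2^d\le\frac12$. For the ideal $J$ of their union we get $J(t)\ge e^{-2d}\OOO(t)$. On the other hand $J$ begins in degree $\phi=\phi(d+1)$, so
$$
J(t)\le t^{\phi/2}\,\OOO(\sqrt t)\le e^{-(1-t)\phi/2}\,2^{Nd}\,\OOO(t).
$$
Therefore $\phi\le 2(N+2)d/(1-t)=2(N+2)\,d^{1-1/N}2^{d/N}$.

\subsection{The subspaces near a random point}
For the lower bound we may assume that $d$ is large, and we use only the sets $T$ containing $1$. Take the coordinates $z_1=2\lambda_1+\lambda_2+\dots+\lambda_d$ and $z_j=\lambda_j$ for $j>1$. For $e\in\RR^d$ write $z(e)=\sum_je_jz_j\in\CC^N$. Our subspaces are then given by $z(e)=0$, where $e$ runs through the set of unit vectors
$$
\Sigma=\{d^{-1/2}(1,\pm1,\dots,\pm1)\}.
$$
Define $\rho\le1$ by $|\Sigma|\,\rho^{2N}=d$. Let $z$ be a standard complex Gaussian point, with density $\pi^{-Nd}e^{-|z|^2}$, and set
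$$
\NNN=\{e\in\Sigma\mid |z(e)|\le\rho\}.
$$

\begin{lemma}\label{random}
There are constants $c_0,c_1,B$ such that, with probability at least $c_0$, the set $\NNN$ contains $k=\lfloor c_1d\rfloor$ vectors $v_1,\dots,v_k$ for which all eigenvalues of $\sum_jv_jv_j^t$ are $\le B$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_k\in\Sigma$ have Gram determinant $\Gamma>0$. The joint density of $z(v_1),\dots,z(v_k)$ is at most $\pi^{-Nk}\Gamma^{-N}$, so
\begin{equation}\label{prob}
\Pr(v_1,\dots,v_k\in\NNN)\le\rho^{2Nk}\,\Gamma^{-N}.
\end{equation}
A single vector lies in $\NNN$ with probability $\ge c\rho^{2N}$. Hence $\EE|\NNN|\ge cd$.

\smallskip
\emph{First step: many vectors spanning a large volume.}
For $e\ne e'$ in $\Sigma$ put $\theta=\langle e,e'\rangle$. Their Gram determinant is $1-\theta^2\ge1/d$. For fixed $e$, the mean of $\langle e,e'\rangle^2$ over $e'\in\Sigma$ is $1/d$, and the proportion of $e'$ with $|\theta|>1/2$ is exponentially small in $d$. Thus \eqref{prob} gives
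$$
\EE|\NNN|^2\le Cd^2,\qquad \EE\sum_{e,e'\in\NNN}\langle e,e'\rangle^2\le Cd .
$$
Put $Q=\sum_{e\in\NNN}ee^t$, so that the last sum is $\tr Q^2$. By the inequalities of Paley--Zygmund and Markov, with probability at least $2c_0$ we have both $|\NNN|\ge c_2d$ and $\tr Q^2\le C_2d$.

Assume that this holds. If $\Pi$ is an orthogonal projection of rank $\le c_1d$, then
$$
\sum_{e\in\NNN}|\Pi e|^2=\tr(\Pi Q)\le d\sqrt{c_1C_2}\le\tfrac12|\NNN| ,
$$
provided $c_1\le1$ is small enough. So some $e\in\NNN$ has $|\Pi e|^2\le\frac12$. Choosing vectors one after the other, we find $v_1,\dots,v_k\in\NNN$ with $\Gamma\ge2^{-k}$.

\smallskip
\emph{Second step: such vectors rarely give a large eigenvalue.}
Call a $k$-tuple in $\Sigma$ \emph{bad} if $\sum_jv_jv_j^t$ has an eigenvalue $>B$. For a unit vector $x\in\RR^d$, comparison of the moments of a sum of random signs with Gaussian moments shows that the mean of $\exp(d\langle e,x\rangle^2/4)$ over $e\in\Sigma$ is at most $\sqrt2$. So the proportion of $k$-tuples with $\sum_j\langle v_j,x\rangle^2>B/2$ is at most $2^{k/2}e^{-Bd/8}$.

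The unit sphere has a $\frac14$-net with at most $9^d$ points, and a bad tuple satisfies this inequality for some $x$ in the net. Hence the proportion of bad tuples is at most $9^d2^{k/2}e^{-Bd/8}$. By \eqref{prob}, the probability that $\NNN$ contains a bad tuple with $\Gamma\ge2^{-k}$ is at most
$$
\frac{(|\Sigma|\rho^{2N})^k}{k!}\,2^{Nk}\,9^d\,2^{k/2}e^{-Bd/8}\ \le\ \big(9e\,2^{N+1}e^{-B/8}\big)^d .
$$
This is less than $c_0$ if $B$ is large enough.
\end{proof}

\subsection{The lower bound}
Let $f\ne0$ vanish on all our subspaces. We may take $f$ homogeneous. With $w$ another standard Gaussian point, define the smooth plurisubharmonic function
$$
u(z)=\EE_w\log|f(z+\rho w)| .
$$
For $e\in\RR^d$ and $t\in\CC^N$ write $et=(e_1t,\dots,e_dt)$, and put
$$
L_z(e)=\sum_{j=1}^N\frac{\partial^2}{\partial t_j\partial\bar t_j}\,u(z+et)\Big|_{t=0}.
$$
This is a positive semidefinite quadratic form in $e$. Its trace is $\Delta u(z)$, where $\Delta=\sum\partial\bar\partial$ is summed over all $Nd$ coordinates.

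The mean of $\log|f|$ for the Gaussian of variance $s$ is $\frac12\deg f\cdot\log s$ plus a constant. Differentiating at $s=1+\rho^2$ and using the heat equation, we find
\begin{equation}\label{mass}
\EE_z\tr L_z=\frac{\deg f}{2(1+\rho^2)} .
\end{equation}

Next we claim that
\begin{equation}\label{near}
L_z(e)\ge c\rho^{-2}\quad\text{for } e\in\NNN .
\end{equation}
We use \name{Lelong}'s inequality \cite[Ch.~2]{LG}: if $h\not\equiv0$ is holomorphic on $\CC^N$ and $h(t_0)=0$, then the positive measure $\Delta\log|h|$ has mass at least $c\rho^{2N-2}$ on the ball of radius $\rho$ about $t_0$.

Decompose $\rho w=w'+et$ with $w'(e)=0$. The two components are independent. For almost every $w'$ the polynomial $h(t)=f(z+w'+et)$ is nonzero. It vanishes at $t_0=-z(e)$, and $|t_0|\le\rho$. Now $L_z(e)$ is the mean over $w'$ of
$$
\int_{\CC^N}(\pi\rho^2)^{-N}e^{-|t|^2/\rho^2}\,\Delta\log|h| .
$$
The integrand is at least $c\rho^{-2N}$ on the ball of radius $\rho$ about $t_0$, and \eqref{near} follows.

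On the event of Lemma~\ref{random} we obtain
$$
B\tr L_z\ \ge\ \sum_{j=1}^kL_z(v_j)\ \ge\ ck\rho^{-2}.
$$
Since $\tr L_z\ge0$ everywhere, \eqref{mass} gives $\deg f\ge c\,d\rho^{-2}\ge c'd^{1-1/N}2^{d/N}$. This completes the proof of Theorem~\ref{phi}. \qed

\section{The weight of a syzygy}

\subsection{Syzygies of small weight vanish}
Let $\psi$ be a function from the positive integers to $\mathbb N$ with $\psi(1)=0$. For $k\ge1$ and any integer $n$ put
$$
F_k(n)=\min\{\psi(n_1)+\dots+\psi(n_k)\mid n_j\ge1,\ n_1+\dots+n_k\ge n\}.
$$
The functions $F_k$ are non-decreasing. We have $F_{k+1}\le F_k$, and $F_{k+1}(a+b)\le F_k(a)+\psi(b)$ for $b\ge1$.

\begin{proposition}\label{van}
Let $D\subset S_+$ be a bigraded subspace. Suppose that, for all $n\ge1$, the weights occurring in $D_n$ and in $(R/DR)_{n-1}$ are $\ge\psi(n)$. Then for all $i\ge0$ the weights occurring in $H_i(D;S)$ in degree $n$ are $\ge F_{i+1}(n-i)$.
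\end{proposition}

\begin{proof}
\emph{First step: coefficients in $R$.} Let $K_i,Z_i,B_i,H_i$ be the chains, cycles, boundaries and homology of $K(D;R)$. Write $\Tor_j(-)$ for $\Tor_j^R(-,\CC)$. We prove:
\begin{itemize}
\item[$(a_i)$] the weights of $H_i$ in degree $e$ are $\ge F_{i+1}(e-i+1)$;
\item[$(b_i)$] if $i\ge1$, then for all $j$ the weights of $\Tor_j(Z_i)$ in degree $e+j$ are $\ge F_i(e-i)$.
\end{itemize}
The statement $(a_0)$ is part of the hypothesis. For $i\ge1$, $(b_i)$ implies $(a_i)$. Indeed, $H_i$ is a module over $R/DR$, spanned by the multiples of the generators of $Z_i$. The product of a generator of degree $e'$ with a nonzero element of $(R/DR)_{e-e'}$ has weight at least
$$
F_i(e'-i)+\psi(e-e'+1)\ge F_{i+1}(e-i+1).
$$

To deduce $(b_{i+1})$ we use the exact sequences
$$
0\to Z_{i+1}\to K_{i+1}\to B_i\to0,\qquad 0\to B_i\to Z_i\to H_i\to0 .
$$
A weight of $\Tor_j(Z_{i+1})$ in degree $e+j$ occurs, in the same degree, in one of the following three spaces.
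\begin{itemize}
\item In $\Tor_j(K_{i+1})$. Then $j=0$, the space is $\bigwedge^{i+1}D$, and the weight is $\ge F_{i+1}(e)$.
\item In $\Tor_{j+1}(Z_i)$. Then $i\ge1$, since $Z_0=R$, and the weight is $\ge F_i(e-1-i)$ by $(b_i)$.
\item In $\Tor_{j+2}(H_i)$. This is a subquotient of $\bigwedge^{j+2}R_1\otimes H_i$, where $H_i$ enters in degree $e-2$. The weight is $\ge F_{i+1}(e-1-i)$ by $(a_i)$.
\end{itemize}
In each case the weight is $\ge F_{i+1}(e-i-1)$, which is $(b_{i+1})$.

\smallskip
\emph{Second step: coefficients in $S$.} We argue by induction on $i$, with the notation of \ref{pol}. Let $z\in K_i(D;S)$ be a cycle of degree $n$ and weight $g<F_{i+1}(n-i)$. In particular $n>0$.

Let $f$ be a basis element of $D$, of degree $e$. If $i\ge1$, then $\iota_fz$ is a cycle in $K_{i-1}(D;S)$, of degree $n-e$ and of weight at most
$$
g-\psi(e)<F_i(n-e-(i-1)).
$$
By induction $\iota_fz=\partial y_f$ for some $y_f$. We take $y_f=0$ whenever $\iota_fz=0$, in particular if $i=0$.

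Let $\delta$ act on the coefficients of $z$. From $\partial z=0$ we get $\partial\delta z=-\sum_f\delta(f)\,\iota_fz$. Hence
$$
z'=\delta z+\sum_f\delta(f)\,y_f
$$
is a cycle in $K_i(D;M)$. Under $M\simeq R$ it has degree $n-1$ and weight $g$, so it is a boundary by $(a_i)$. Therefore $\mu z'$ is a boundary in $K(D;S)$.

Now $fy_f=\partial(f\wedge y_f)+f\wedge\iota_fz$. So, modulo boundaries,
$$
\mu z'\equiv\mu\delta z+\sum_f(\deg f)\,f\wedge\iota_fz=nz .
$$
Thus $z$ is a boundary.
\end{proof}

\subsection{Perpetuants of small weight}

\begin{lemma}\label{forms}
In the case of forms, let $n\ge2$. There is a weight $g\le\phi(n)+\binom n2$ such that $E_n$ is nonzero in each of the weights $g,g+2,g+4,\dots$.
\end{lemma}

\begin{proof}
Here the enveloping algebra of $\uu^n$ is the ring of polynomials in $\lambda_1,\dots,\lambda_n$, and its symmetric elements form the graded dual of $R_n$. As in Lemma~\ref{dual}, the dual of $S_n$ is the space of symmetric polynomial functions on $X=\{\lambda_1+\dots+\lambda_n=0\}$. Such a function is orthogonal to $S_hS_{n-h}$ if it vanishes on $X\cap Z_T$ for $|T|=h$.

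Eliminate $\lambda_n$. Since complementary sets $T$ give the same subspace of $X$, there is a function $f\ne0$ on $X$ of degree $\phi(n)$ which vanishes on $X\cap Z_T$ for all proper nonempty $T$. It remains to make it symmetric.

Let $x_j$ be the first coordinate of $\lambda_j$. Choose a point of $X$ where $f\ne0$ and where the $x_j$ take distinct values $\xi_j$. The polynomial $\prod_{j<l}(x_l-\xi_j)$ is nonzero at this point and zero at all its other permutations. So the symmetrization of $f\prod_{j<l}(x_l-\xi_j)$ is nonzero. Take a nonzero homogeneous component of it, and multiply by the powers of $\sum_jx_j^2$.
\end{proof}

For an arbitrary group we count dimensions.

\begin{lemma}\label{count}
For any $U$ there is $C$ such that the dimension of the part of $E_n$ of weight $\le Cn2^{n/N}$ tends to infinity with $n$.
\end{lemma}

\begin{proof}
The $U$-module $R_n$ is a graded direct summand of $R_{n-1}\otimes R_1$, which is a sum of shifted copies of $\OOO(U)$. Its graded dual is therefore projective, hence free, over the enveloping algebra of $\uu$. It follows that $S_n(t)=R_n(t)/\chi(t)$.

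Write $\chi=\chi(t)$, where $0<t<1$. Since $0<\chi(t^j)\le\chi$, the cycle index formula for a symmetric power gives
$$
\frac{\chi^n}{n!}\le R_n(t)\le\frac{\chi(\chi+1)\cdots(\chi+n-1)}{n!}\le e^{n^2/\chi}\,\frac{\chi^n}{n!}.
$$
Choose $t$ with $\chi=2^{n+4}$, and put $\sigma=\chi^{n-1}/n!$. Then $S_n(t)\ge\sigma$, while the decomposable elements contribute at most
$$
\sum_{h=1}^{n-1}S_h(t)S_{n-h}(t)\le 2\cdot2^n\sigma/\chi=\sigma/8 .
$$
Since $\chi\le\chi(\sqrt t)\le2^N\chi$, the weights above $g_0=2(Nn+4)/(1-t)$ contribute at most
$$
t^{g_0/2}S_n(\sqrt t)\le e^{-(Nn+4)}\,2^{Nn+1}\sigma\le\sigma/8 .
$$
So the part of $E_n$ of weight $\le g_0$ has dimension at least $3\sigma/4$, which tends to infinity. Finally $(1-t)^{-N}\le\omega_1\cdots\omega_N\,\chi$, so that $g_0\le Cn2^{n/N}$.
\end{proof}

\subsection{From perpetuants to syzygies}
Any $i+1$ perpetuants of nearly equal degree and nearly minimal weight, $i$ of which are independent, give an irreducible $i$-th syzygy.

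\begin{proposition}\label{exist}
Fix $U$, $i\ge1$ and $C$, and let $m$ be large. Let $A_0,\dots,A_i\in E$ be nonzero bihomogeneous elements of degree $m$ or $m+1$, with $A_1,\dots,A_i$ linearly independent. Let $n$ be the sum of their degrees and $g$ the sum of their weights. If $g\le Cm2^{m/N}$, then $\Syz_i$ is nonzero in degree $n$ and weight $g$.
\end{proposition}

\begin{proof}
Let $A$ be the span of the $A_j$, and choose a bigraded decomposition $E=A\oplus D$. Put $\tau=m+\lceil2N\log_2m\rceil$.

The number of subsets of $\{1,\dots,\tau\}$ with at least $m$ elements is $2^{O(\log^2m)}$. By Theorem~\ref{phi} we have $\phi(\tau+1)\ge cm^22^{m/N}$, which exceeds $g$ plus this number. Hence no nonzero polynomial of degree $\le g$ on $(\CC^N)^\tau$ vanishes on all $Z_T$ with $|T|<m$. Otherwise we could multiply it by one linear form for each remaining $T$.

Now $D$ contains all elements of $E$ of degree $<m$. So Lemma~\ref{dual} shows that $R/DR$ has no element of degree $\ge\tau$ and weight $\le g$. By Corollary~\ref{gen}, $D$ has no element of degree $>\tau$ and weight $\le g$. Thus Proposition~\ref{van} applies with $\psi(d)=0$ for $d\le\tau$ and $\psi(d)=g+1$ for $d>\tau$. It gives
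\begin{equation}\label{aux}
H_q(D;S)=0\quad\text{in weights $\le g$ and degrees $>(q+1)\tau+q$.}
\end{equation}

Write $K(E;S)=\bigwedge A\otimes K(D;S)$, with $\partial=\partial_A+\partial_D$. Starting from
$$
u_0=A_1\wedge\dots\wedge A_i\otimes A_0,
$$
we construct elements $u_q\in\bigwedge^{i-q}A\otimes K_q(D;S)$ of degree $n$ and weight $g$ such that $\partial_Du_{q+1}=-\partial_Au_q$. Suppose that $u_q$ has been found, with $q<i$. The coefficients of $\partial_Au_q$ are then cycles in $K_q(D;S)$. They have weight $\le g$ and degree at least
$$
(i+1)m-(i-q-1)(m+1)\ge(q+2)m-i .
$$
For large $m$ they are boundaries by \eqref{aux}, so $u_{q+1}$ exists. The sum $z=u_0+\dots+u_i$ is a cycle.

It is not a boundary. Indeed, the decompositions $E=A\oplus D$ and $S=\CC\oplus A\oplus D\oplus S_+^2$ define a projection $K_i(E;S)\to\bigwedge^iA\otimes A$. It sends $z$ to the tensor $u_0$, which has rank one. It sends every boundary into the image of $\bigwedge^{i+1}A$, whose nonzero elements have rank at least $i+1\ge2$.
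\end{proof}

\subsection{Proof of Theorems \ref{A}, \ref{B} and \ref{C}}
Put $m=\lfloor n/(i+1)\rfloor$, and write $n=n_0+\dots+n_i$ with $n_j\in\{m,m+1\}$.

\smallskip
\emph{Lower bounds.} Take $\psi=\phi$ and $D=E$. Corollary~\ref{gen} for $i=0$, and Proposition~\ref{van} for $i\ge1$, give
$$
w_i(n)\ge F_{i+1}(n-i)\ge\phi(m).
$$
The last inequality holds because, among $i+1$ integers with sum $\ge n-i$, one is $\ge m$. Theorem~\ref{phi} now gives the lower bounds in Theorems~\ref{A} and~\ref{C}. For $N=1$ the function $\phi(d)=2^{d-1}-1$ is increasing and convex, so $F_{i+1}(n-i)=W_i(n-i)$.

\smallskip
\emph{Upper bounds.} We choose nonzero bihomogeneous elements $A_j\in E_{n_j}$, with $A_1,\dots,A_i$ linearly independent and with total weight $g=O(m2^{m/N})$. Then $w_i(n)\le g$ for large $n$. This is clear for $i=0$, and it is Proposition~\ref{exist} for $i\ge1$.

For arbitrary $U$ such a choice is possible by Lemma~\ref{count}. This proves Theorem~\ref{C}.

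In the case of forms, let $g_j$ be the weight given by Lemma~\ref{forms} in degree $n_j$. Take $A_0$ of weight $g_0$, and $A_j$ of weight $g_j+2(j-1)$ for $j\ge1$. Then $A_1,\dots,A_i$ have distinct bidegrees, and
$$
g=g_0+\dots+g_i+i(i-1)\le(i+1)\phi(m+1)+O(m^2).
$$
With Theorem~\ref{phi} this proves Theorem~\ref{A}.

For $N=1$, formula \eqref{stroh} allows us to take $g_j=2^{n_j-1}-1$. Then $g=W_i(n)+i(i-1)$, which proves Theorem~\ref{B}. \qed

\begin{example}
For $N=1$ the first perpetuant of degree $3$ is $c_3$, of weight $3$. In the notation of the last section of \cite{KP}, its square occurs in the syzygy of the binary quartic
$$
9c_3^2=6a_0^2c_2B+a_0^3C-8c_2^3 .
$$
This has degree $6$ and weight $6=W_1(6)$. Proposition~\ref{exist}, with $i=1$ and $A_0=A_1$, shows that the same happens in every large degree: the square of the first perpetuant is a sum of products of at least three perpetuants.
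\end{example}

\section{Forms of finite order and covariants}

The results above concern a limit algebra. They apply to two classical finitely generated algebras.

First take forms of order $r$ in $N+1$ variables. Their coefficients are the $a_\alpha$ with $|\alpha|\le r$. So their algebra of translation invariants coincides with $S$ in all weights $\le r$.

Next let $G$ be semisimple, and let $U$ be a maximal unipotent subgroup, graded by the height of the roots. Then $N$ is the number of positive roots. Let $V$ be irreducible of highest weight $\nu$, and let $r$ be the minimum of $\langle\nu,\alpha^\vee\rangle$ over the simple roots $\alpha$. The algebra of covariants of $V^*$ is $\Sym(V)^U$. We give a covariant of degree $n$ and highest weight $\kappa$ the weight $g=\operatorname{ht}(n\nu-\kappa)$.

Send $v\in V$ to the function which assigns to $u\in U$ the coefficient of the highest weight vector in $uv$. This is a graded $U$-equivariant embedding $V\to\OOO(U)$. It is bijective in weights $\le r$, since there $V$ has the same dimensions as the Verma module. Hence $\Sym(V)^U$ coincides with $S$ in all weights $\le r$.

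In both cases the generators and the syzygies of weight $\le r$ are those of $S$. Solving the lower bound of Theorem~\ref{C} for $n$, we obtain our last result.

\begin{corollary}
In either of these two algebras, a minimal generator ($i=0$) or an irreducible $i$-th syzygy of weight $g$, with $2\le g\le r$, has degree at most
$$
(i+1)\big(N\log_2g-(N-1)\log_2\log_2g\big)+C ,
$$
where $C$ depends only on $N$ and $i$.
\end{corollary}

Conversely, for large $g\le r$ there are irreducible $i$-th syzygies of weight $\le g$ which nearly attain this bound. For forms the difference is $O(1)$, by Theorem~\ref{A}. For the covariants of an arbitrary $G$ it is $O(\log\log g)$, by Theorem~\ref{C}.

\begin{thebibliography}{KKLO}

\bibitem[Bo]{Bo} E. Bombieri, \emph{Algebraic values of meromorphic maps}, Invent. Math. \textbf{10} (1970), 267--287.

\bibitem[BCR]{BCR} W. Bruns, A. Conca and T. R\"omer, \emph{Koszul cycles}, in: Combinatorial Aspects of Commutative Algebra and Algebraic Geometry, Abel Symp. 6, Springer, 2011, 17--33.

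\bibitem[CS]{CS} M. Chardin and P. Symonds, \emph{Degree bounds on homology and a conjecture of Derksen}, Compos. Math. \textbf{152} (2016), 2041--2049.

\bibitem[De]{De} H. Derksen, \emph{Degree bounds for syzygies of invariants}, Adv. Math. \textbf{185} (2004), 207--214.

\bibitem[Gi]{Gi} C. W. Gilham, \emph{The minimum weight of irreducible $q$-ary perpetuant types}, J. London Math. Soc. \textbf{2} (1927), 209--210.

\bibitem[Gr]{Gr} J. H. Grace, \emph{Types of perpetuants}, Proc. London Math. Soc. \textbf{35} (1903), 107--111.

\bibitem[KKLO]{KKLO} N. Karmarkar, R. M. Karp, G. S. Lueker and A. M. Odlyzko, \emph{Probabilistic analysis of optimum partitioning}, J. Appl. Probab. \textbf{23} (1986), 626--645.

\bibitem[KP]{KP} H. Kraft and C. Procesi, \emph{Perpetuants: a lost treasure}, arXiv preprint (2018), version of November 2019.

\bibitem[LG]{LG} P. Lelong and L. Gruman, \emph{Entire Functions of Several Complex Variables}, Springer, 1986.

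\bibitem[St]{St} E. Stroh, \emph{\"Uber die symbolische Darstellung der Grundsyzyganten einer bin\"aren Form sechster Ordnung und eine Erweiterung der Symbolik von Clebsch}, Math. Ann. \textbf{36} (1890), 262--303.

\bibitem[Sy]{Sy} J. J. Sylvester, \emph{On subvariants, i.e. semi-invariants to binary quantics of an unlimited order}, Amer. J. Math. \textbf{5} (1882), 79--136.

\bibitem[Wo]{Wo} P. W. Wood, \emph{On the reducibility of covariants of binary quantics of infinite order}, Proc. London Math. Soc. (2) \textbf{5} (1907), 177--196.

\bibitem[Yo]{Yo} A. Young, \emph{Ternary perpetuants}, Proc. London Math. Soc. (2) \textbf{22} (1924), 171--200.

\bibitem[YW]{YW} A. Young and P. W. Wood, \emph{Perpetuant syzygies}, Proc. London Math. Soc. (2) \textbf{2} (1905), 221--265.

\end{thebibliography}

\end{document}
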